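\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}

\title{A short proof of the Das--Dutta theorem on\\ $\mathbb A^1$-fibrations with retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Dutta showed that, over a Noetherian ring containing $\mathbb Q$, a flat algebra having a retraction with finitely generated kernel is an $\mathbb A^1$-fibration once its generic fibres are affine lines and its codimension-one fibres are integral. We give a short proof of their theorem, including its assertions on finite birational extensions and seminormal base rings, by working with the linear terms of the elements of the algebra.
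\end{abstract}

\section{Introduction}

All rings are commutative and have a unit element. We write $R^{[1]}$ for a polynomial algebra in one variable over $R$, and $k(P)$ for the residue field at a prime ideal $P$. If $F$ is an $R$-module and $S$ an $R$-algebra, then $F_S$ stands for $F\otimes_R S$. A prime ideal in a subscript indicates localisation.

\medskip

An \emph{$\mathbb A^1$-fibration} over $R$ is a flat $R$-algebra $A$ of finite type with $A_{k(P)}=k(P)^{[1]}$ at every prime $P$. A \emph{retraction} is a homomorphism of $R$-algebras $\Phi:A\to R$. An algebra over a field $k$ is an \emph{$\mathbb A^1$-form} if it becomes $\bar k^{[1]}$ over the algebraic closure $\bar k$, and is \emph{geometrically reduced} if it is reduced after every extension of the field $k$. A subring $R$ of $S$ is \emph{seminormal in $S$} if it contains every $b\in S$ with $b^2,b^3\in R$. A reduced Noetherian ring is \emph{seminormal} if it is so in its total ring of fractions (see \cite{Swan}).

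\medskip

Dutta (\cite{Dutta}, 3.4, 3.5) proved that a faithfully flat algebra of finite type over a Noetherian domain containing $\mathbb Q$ is an $\mathbb A^1$-fibration if its generic fibre is an affine line and its fibres at height one primes are geometrically integral. Bhatwadekar, Dutta and Onoda \cite{BDO} studied algebras which are locally $\mathbb A^1$ in codimension one over a Noetherian normal domain, without assuming finite type. For algebras with a retraction, Das and Dutta then obtained the following (\cite{DD}, 3.13).

\begin{thmA}
Let $R$ be a Noetherian ring containing $\mathbb Q$, let $A$ be a flat $R$-algebra, and let $\Phi:A\to R$ be a retraction. Assume:
\begin{enumerate}
\item[\rm(1)] The ideal $\Ker\Phi$ is finitely generated (for instance, $A$ is Noetherian).
\item[\rm(2)] $A_{k(P)}=k(P)^{[1]}$ whenever $P$ is a minimal prime of $R$.
\item[\rm(3)] $A_{k(P)}$ is a domain whenever $P$ has height one.
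\end{enumerate}
Then:
\begin{enumerate}
\item[\rm(I)] The $R$-algebra $A$ is an $\mathbb A^1$-fibration.
\item[\rm(II)] When $R$ is a domain, $A_{R'}\cong\Sym_{R'}(I)$ for some finite birational extension $R'$ of $R$ and some invertible ideal $I$ of $R'$.
\item[\rm(III)] When $R_{\rm red}$ is seminormal, $A$ is the symmetric algebra of a finitely generated projective $R$-module of rank one.
\end{enumerate}
\end{thmA}

Our purpose is to give a simpler proof of this theorem. As in \cite{DD}, we pass through a statement valid in every characteristic. It is (\cite{DD}, 3.11), with a slightly weaker hypothesis on the fibres.

\begin{propA}
Let $R$ be any Noetherian ring and $A$ a flat $R$-algebra with a retraction satisfying {\rm(1)} and {\rm(2)}. Assume that $A_{k(P)}$ is a geometrically reduced domain whenever $P$ has height one. Then:
\begin{enumerate}
\item[\rm(a)] Every fibre $A_{k(P)}$ is an $\mathbb A^1$-form.
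\item[\rm(b)] Assertion {\rm(II)} of Theorem A holds.
\item[\rm(c)] $A$ is of finite type over $R$.
\end{enumerate}
\end{propA}

The proof rests on one observation. On an affine line with a marked point, the linear term of a function does not depend on the choice of a coordinate vanishing at that point. If the linear terms of the elements of $A$ lie in $A$, they form a direct summand, which is flat because $A$ is flat and finitely generated because $\Ker\Phi$ is. This summand is the required projective module. We use the observation twice, over a Krull domain (Proposition \ref{krull}) and for descent to a seminormal ring (Proposition \ref{descent}).

\medskip

The proof in \cite{DD}, the only earlier one known to us, uses a patching lemma of Dutta and Onoda \cite{DO}, completion and the finiteness of normalisation of complete local domains, Onoda's criterion for finite generation \cite{Onoda}, and the triviality of separable $\mathbb A^1$-forms. For (III) it invokes Asanuma's structure theorem \cite{Asanuma} and theorems of Hamann \cite{Hamann} and Swan \cite{Swan}; see also Greither \cite{Greither}. None of these is needed here. Apart from basic commutative algebra we use only the Mori--Nagata theorem, which \cite{DD} uses as well.

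\medskip

Several ideas come from earlier work. From \cite{DD} we keep the induction on height, the passage to the normalisation and then to a finite subextension, and the iteration in the proof of their Lemma 3.6. Our step over a discrete valuation ring follows their use of the Russell--Sathaye criterion \cite{RS}, with Lemma \ref{trans} replacing their analysis of the components of the special fibre. Recovering an algebra from its localisations in codimension one is the viewpoint of \cite{BDO}. The uniqueness of a normalised coordinate on the line is a familiar tool; compare Kraft and Russell (\cite{KR}, Section 5).

\section{A criterion for an algebra with retraction to be a symmetric algebra}

From now on, $A$ is a flat $R$-algebra with a retraction $\Phi$ whose kernel $J$ is a finitely generated ideal. In particular, $J/J^2$ is a finitely generated $R$-module. Since $A=R\oplus J$, the induced retraction $A_S\to S$ has kernel $J_S=JA_S$ for any $R$-algebra $S$. So these assumptions survive base change.

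We call $A$ \emph{linear over $S$} if $A_S=\Sym_S(M)$ with $M$ a finitely generated projective $S$-module of rank one. Replacing each $m\in M$ by $m-\Phi(m)$, we always take $M\subseteq J_S$. If $S$ is a field, then $M$ is spanned by a generator of the ideal $J_S$, and such a generator is unique up to a scalar. Thus \emph{over a field the grading of $A_S$ is determined by $\Phi$}.

\medskip

We need two lemmas, the second of which is standard.

\begin{lem}\label{trans}
Let $D$ be a domain containing a field $k$, let $\m$ be a proper ideal of $D$, and let $\ell$ be an extension field of $k$ such that $D_\ell=D\otimes_k\ell$ is reduced. Then every non-zero $y\in\m D_\ell$ is transcendental over $\ell$.
\end{lem}

\begin{proof}
Let $y\in \m D_\ell$ be algebraic over $\ell$. The lowest term of an equation for $y$ shows that $y^n\in y^{n+1}D_\ell$ for some $n\ge1$. Let $\fa\subseteq D$ be the ideal generated by the coordinates of $y^n$ in a basis of the free $D$-module $D_\ell$; it is finitely generated. Then $y^n\in y\cdot y^nD_\ell\subseteq\m\fa D_\ell$, so $\fa=\m\fa$. By Nakayama's lemma, $\fa$ is killed by an element of $1+\m$. As $D$ is a domain, $\fa=0$. Hence $y^n=0$, and so $y=0$.
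\end{proof}

\begin{lem}\label{inter}
Let $F$ be a flat module over a Krull domain $S$ with quotient field $K$. Then $F=\bigcap_{\operatorname{ht}Q=1}F_Q$ inside $F\otimes_SK$.
\end{lem}

\begin{proof}
Let $f/s$ lie in the intersection, where $f\in F$ and $0\ne s\in S$. Let $Q_1,\dots,Q_n$ be the height one primes containing $s$. The map $S/sS\to\bigoplus_iS_{Q_i}/sS_{Q_i}$ is injective, and stays so on tensoring with $F$. Hence $f\in sF$.
\end{proof}

We can now prove the criterion. The case $S=R$ gives (\cite{DD}, 3.9).

\begin{prop}\label{krull}
Let $S$ be an $R$-algebra which is a Krull domain with quotient field $K$. Assume:
\begin{enumerate}
\item[\rm(i)] $A_K=K[x]=K^{[1]}$, with $x$ chosen in $J_K$.
\item[\rm(ii)] If $Q$ is a height one prime of $S$ and $P$ is its contraction to $R$, then $A_{k(P)}$ is a domain and $A_{k(Q)}$ is reduced.
\end{enumerate}
Then $A_S=S[Lx]$ for an invertible fractional ideal $L$ of $S$. In particular, $A$ is linear over $S$.
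\end{prop}

\begin{proof}
By flatness, $A_S\subseteq K[x]$. Let $\lambda(f)$ be the coefficient of $x$ in $f\in K[x]$, and put $L=\lambda(A_S)$. This non-zero $S$-module is finitely generated, because $\lambda$ kills $S$ and $J_S^2$.

Let $V=S_Q$, where $Q$ has height one, and let $\pi$ be a uniformiser of $V$. The set $\{a\in K: ax\in A_V\}$ is a non-zero $V$-submodule of $LV$, so it has a generator $c$. Then $y=cx$ lies in $J_V$ but not in $\pi A_V$. By Lemma \ref{trans}, its image in
\[
A_V/\pi A_V=A_{k(P)}\otimes_{k(P)}k(Q)
\]
is transcendental over $k(Q)$. This means that $\pi A_V\cap V[y]=\pi V[y]$. Since $A_V\subseteq V[y][1/\pi]$, we get $A_V=V[y]$. Therefore $LV=cV$ and $A_V=V[Lx]$.

This holds for every $Q$, so $Lx\subseteq A_S$ by Lemma \ref{inter}. The map $f\mapsto\lambda(f)x$ is then a projection of $A_S$ onto $Lx$. Thus $L$ is flat as well as finitely generated, and hence invertible (\cite{Mat}, Theorems 7.10 and 11.3). Now $S[Lx]=\bigoplus_n L^nx^n\cong\Sym_S(L)$ and $A_S$ are both flat over $S$, and they agree at all primes of height at most one. By Lemma \ref{inter} they are equal.
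\end{proof}

\section{Codimension-one fibre conditions over a Noetherian ring}

We begin by recalling three textbook facts.
\begin{itemize}
\item The normalisation of a Noetherian domain is a Krull domain (Mori--Nagata; \cite{Nagata}, 33.10).
\item Let $R\subseteq B\subseteq C$ be rings with $R$ Noetherian. If $C$ is of finite type over $R$ and finite over $B$, then $B$ is of finite type over $R$ (Artin--Tate; \cite{AM}, 7.8).
\item A reduced algebra over a perfect field is geometrically reduced (see \cite{Mat}, \S26).
\end{itemize}

The next lemma is the characteristic zero case of Manaresi's description of weak normalisation (\cite{Man}, Section I). We include a proof by the conductor argument of Traverso \cite{Tra}.

\begin{lem}\label{equal}
Let $\mathbb Q\subseteq R\subseteq S$, with $S$ integral over $R$ and $R$ seminormal in $S$. If $s\in S$ and $s\otimes1-1\otimes s$ is nilpotent in $S\otimes_RS$, then $s\in R$.
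\end{lem}

\begin{proof}
Put $E=R[s]$ and $\fc=\{b\in E: bE\subseteq R\}$. If $b\in E$ and $b^2\in\fc$, then for every $a\in E$ we have $(ab)^2,(ab)^3\in R$, so $ab\in R$. Hence $\fc$ is a radical ideal of $E$, and of $R$.

Suppose $E\ne R$, and let $P$ be a prime of $R$ minimal over $\fc$. Then $(R/\fc)_P$ is the field $k=k(P)$, and $(E/\fc)_P$ is a reduced finite $k$-algebra. In characteristic zero, its dimension is the number of its $k$-homomorphisms to $\bar k$. Any two $R$-homomorphisms $E\to\bar k$ extend to the integral extension $S$, and together define a homomorphism $S\otimes_RS\to\bar k$. This kills $s\otimes1-1\otimes s$, so the two agree on $E$. Thus $(E/\fc)_P=k$, that is, $(E/R)_P=0$. This is impossible, as $P$ contains the annihilator $\fc$ of the finitely generated module $E/R$.
\end{proof}

The following descent statement will serve both for the fibres in (I) and for the base ring in (III).

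\begin{prop}\label{descent}
Let $R\subseteq S$ be as in Lemma \ref{equal}, with $R$ Noetherian. If $A$ is linear over $S$, then it is linear over $R$.
\end{prop}

\begin{proof}
Let $T=(S\otimes_RS)_{\rm red}$ and let $u,v:S\to T$ be the two natural maps. By Lemma \ref{equal}, the sequence
\begin{equation}\tag{$*$}
0\longrightarrow F\longrightarrow F_S\xrightarrow{\ u-v\ }F_T
\end{equation}
is exact for $F=R$, and therefore for every flat $R$-module $F$.

Write $A_S=\Sym_S(M)$ with $M\subseteq J_S$, and let $e:A_S\to A_S$ be the projection onto the degree one part $M$. Base change along $u$ and $v$ gives $T$-linear endomorphisms $e_u,e_v$ of $A_T$. They induce the same map on $A_{k(Q)}$ for every prime $Q$ of $T$, since over a field the grading is determined by $\Phi$. As $A_T$ is a projective module over the reduced ring $T$, it embeds in $\prod_QA_{k(Q)}$. Hence $e_u=e_v$. For $f\in A$ this gives
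\[
u(e(f))=e_u(u(f))=e_v(v(f))=v(e(f)),
\]
so $e(f)\in A$ by $(*)$.

Thus $e$ is the base change of a projection of $A$ onto a direct summand $N=e(A)$, and $N_S=M$. The module $N$ is flat, and it is finitely generated because $e$ kills $R$ and $J^2$. So it is projective, and it has rank one since $\Spec S\to\Spec R$ is onto. The map of flat modules $\Sym_R(N)\to A$ becomes bijective over $S$, hence also over $T$. By $(*)$ it is bijective.
\end{proof}

We turn to Proposition A. A height one prime of a normalisation may contract to a prime of larger height, which is why (a) is proved by induction.

\begin{proof}[Proof of Proposition A]
(a): We induct on $h=\operatorname{ht}P$, the case $h=0$ being (2). Let $h\ge1$ and take a chain of primes $P_0\subsetneq\dots\subsetneq P_h=P$, so that $P_0$ is minimal. By going up, lift it to a chain $0=Q_0\subsetneq\dots\subsetneq Q_h$ in the normalisation $\widetilde R$ of $R/P_0$. Then $S=\widetilde R_{Q_h}$ is a Krull domain with quotient field $k(P_0)$.

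Let $Q\subseteq Q_h$ be a height one prime of $\widetilde R$, with contraction $P'$ to $R$. If $Q\ne Q_h$, then $P'\subsetneq P$ by incomparability, and $A_{k(P')}$ is an $\mathbb A^1$-form by induction. If $Q=Q_h$, then $h=1$ and $P'=P$ has height one. In both cases $A_{k(P')}$ is a geometrically reduced domain, so Proposition \ref{krull} applies to $S$. Hence $A$ is linear over $S$, and so over $k(Q_h)$, which is algebraic over $k(P)$.

\medskip

(b): Let $R$ be a domain with quotient field $K$ and normalisation $S$. By (a) and Proposition \ref{krull}, $A_S=S[Lx]\subseteq K[x]$ with $L$ invertible and $J_S=LxA_S$. Choose generators $a_1,\dots,a_m$ of $L$ and elements $b_j\in L^{-1}$ with $\sum_ja_jb_j=1$. Let $f_1,\dots,f_r$ generate $J$, and write $f_t=\sum_i(a_ix)g_{it}$ with $g_{it}\in A_S$.

By flatness, $A_S$ is the directed union of its subrings $A_{R'}$, where $R'\subseteq S$ is finite over $R$. Choose $R'$ so that it contains all $a_ib_j$ and $A'=A_{R'}$ contains all $a_ix$ and $g_{it}$. Then $I=\sum_ia_iR'$ is an invertible fractional ideal of $R'$, and $A'=R'+IxA'$. Iterating,
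\[
A'=R'+Ix+\dots+I^nx^n+I^{n+1}x^{n+1}A'\qquad(n\ge0).
\]
The last summand lies in $x^{n+1}K[x]$, so an element of $A'$ of degree at most $n$ lies in the sum of the others. Hence $A'=R'[Ix]\cong\Sym_{R'}(I)$. Clearing denominators, we may replace $I$ by an isomorphic ideal of $R'$.

\medskip

(c): For a domain $R$, apply Artin--Tate to $R\subseteq A\subseteq A'$. In general, (a) shows that $A/PA$ satisfies our hypotheses over $R/P$ for each minimal prime $P$, so it is of finite type. Take a subalgebra $B\subseteq A$ of finite type that maps onto each of these finitely many quotients. Then $P(A/B)=A/B$ for every minimal prime $P$. Some product of minimal primes is zero, so $A=B$.
\end{proof}

It remains to deduce the theorem.

\begin{proof}[Proof of Theorem A]
The residue fields of $R$ have characteristic zero, so the domains in (3) are geometrically reduced and Proposition A applies.

\medskip

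(I): By (c), $A$ is of finite type. By (a), it is linear over each $\overline{k(P)}$. A field is seminormal in any extension field, since $b=b^3/b^2$ for $b\ne0$. Proposition \ref{descent}, applied to $A_{k(P)}$ and $k(P)\subseteq\overline{k(P)}$, gives $A_{k(P)}=k(P)^{[1]}$.

\medskip

(II): This is (b).

\medskip

(III): Let $P_1,\dots,P_n$ be the minimal primes of $R$, and let $\n$ be its nilradical. By (I), we may apply (II) over $R/P_i$ to find a finite birational extension $R_i'$ of $R/P_i$ over which $A$ is linear. Then $A$ is linear over $\prod_iR_i'$, which is a finite extension of $R_{\rm red}$ inside its total ring of fractions. By Proposition \ref{descent}, $A/\n A=\Sym_{R_{\rm red}}(M)$ with $M$ finitely generated and projective of rank one.

Idempotent matrices lift modulo the nilpotent ideal $\n$, so $M\cong I/\n I$ for a finitely generated projective $R$-module $I$ of rank one. Lift the map $I\to M\subseteq A/\n A$ to a map $I\to A$. The resulting homomorphism $\psi:\Sym_R(I)\to A$ is bijective modulo $\n$, and hence surjective. Since $A$ is flat, $\Ker\psi=\n\Ker\psi$, so $\Ker\psi=0$.
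\end{proof}

\begin{rem}
The hypothesis $\mathbb Q\subseteq R$ enters twice: it makes the fibres in (3) geometrically reduced, and it is used to count homomorphisms in Lemma \ref{equal}. The role of (1) is visible in the example $A=R[x,x/\pi,x/\pi^2,\dots]$ over a discrete valuation ring $(R,\pi)$, where the module $L$ of Proposition \ref{krull} is the whole quotient field. This and further examples on the necessity of the hypotheses are discussed in (\cite{DD}, 3.14).
\end{rem}

\end{document}
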